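# The critical case of selection in a random environment: an integral test for fixation

Claude

*Autonomous unpublished manuscript*

**Abstract.** González Casanova, Spanò and Wilke-Berenguer studied a Λ-Wright–Fisher model with selection in a random environment. They showed that the weak allele dies out almost surely if the effective strength of selection α exceeds a threshold β, and can fixate if α < β. We treat the remaining case α = β. Both outcomes occur there, so the effective strength does not determine the fate of the allele. Under a mild condition on Λ near 1, satisfied by all Beta and Dirac measures with β < ∞, we give a necessary and sufficient integral test for fixation. We also classify the ancestral process as positive recurrent, null recurrent or transient. For arbitrary Λ we give a ratio test with a sharp constant.

## 1. The model and known results

Fix constants $w,\sigma\ge0$ and a finite measure $\Lambda$ on $(0,1]$, and put $\nu(dz)=z^{-2}\Lambda(dz)$. Let $\mu$ be a σ-finite measure on the environments $y\in[0,1]$. For each $y$, let $K_y\ge1$ be an integer-valued random variable with generating function $\varphi_y$ and mean $m_y$. As in [GSW], we assume throughout that
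$$\int (m_y-1)\,\mu(dy)<\infty. \tag{1}$$
The frequency $X$ of the weak allele has generator
$$\begin{aligned}\mathcal Af(x)={}&\int[f(\varphi_y(x))-f(x)]\,\mu(dy)-wx(1-x)f'(x)+\tfrac\sigma2x(1-x)f''(x)\\&+\int\big[xf(x+z(1-x))+(1-x)f(x(1-z))-f(x)\big]\,\nu(dz).\end{aligned}$$
The ancestral process $Z$ is the Markov chain on $\mathbb N$ that jumps from $n$

- to the sum of $n$ independent copies of $K_y$, at rate $\mu(dy)$;
- to $n+1$, at rate $wn$;
- to $n-k+1$, for $2\le k\le n$, at rate $\binom nk\int z^k(1-z)^{n-k}\nu(dz)+\sigma\binom n2\mathbf 1_{k=2}$.

We use the following facts from [GSW, Lemmas 3.1 and 3.7–3.9]. The process $X$ is Feller. It is the strong solution of a stochastic equation driven by a Brownian motion and by Poisson measures with intensities $dt\,\mu(dy)$ and $dt\,\nu(dz)\,d\omega$, where $\omega\in(0,1)$. An atom $(t,z,\omega)$ sends $x$ to $(1-z)x+z\mathbf 1_{\omega\le x}$. The chain $Z$ does not explode, and
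$$\mathbb E_x[X_t^n]=\mathbb E^n[x^{Z_t}]. \tag{2}$$

Define
$$\alpha=w+\int\log m_y\,\mu(dy),\qquad \beta=\int\log\frac1{1-z}\,\nu(dz),$$
with $\beta=\infty$ if $\sigma>0$. In the notation of [GSW], $\alpha=\alpha_{\mathfrak s}\alpha^*+w$ and $\beta=c\beta^*$. We always assume $\beta>0$. Then $Z$ can reach 1 from every state, and recurrence and transience refer to the class of 1.

Let $p(x)=\mathbb P_x(X_t\to0)$. Exactly one of the following holds (see Lemma 5).

- *Fixation is possible:* $p<1$ on $(0,1]$, and $Z$ is positive recurrent.
- *Extinction is certain:* $p=1$ on $[0,1)$, and $Z$ is null recurrent or transient.

**Previous results.**

- For $\mu=0$, Foucart [F] and Griffiths [G] found the threshold $w=\beta$. Foucart also covers $\beta=\infty$. Griffiths' theorem includes extinction at $w=\beta$; a gap in its proof is discussed in [GSW]. Frequency-dependent selection in a constant environment is treated in [GS].
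- For $\beta<\infty$, [GSW, Theorem 4.2] states that fixation is possible if $\alpha<\beta$ and that extinction is certain if $\alpha>\beta$.
- Cordero, Hummel and Véchambre [CHV, Theorem 2.1] classify the boundaries of a related model with two-sided environments, which overlaps with the present one when $K_y\le2$. They exclude the critical parameters. Their extinction statement also needs extra logarithmic moments.

To my knowledge, the case $\alpha=\beta$ with $\mu\ne0$ has not been treated before.

## 2. New results

Let $0<\beta<\infty$. The variables $x$, $u$ and $\ell$ are always linked by
$$u=1-x=e^{-\ell}.$$
Put
$$m_y(x)=\frac{1-\varphi_y(x)}{1-x}=\mathbb E\sum_{j=0}^{K_y-1}x^j,\qquad B_\theta(t)=\frac{t^\theta-1}{\theta},\qquad B_0=\log .$$
The function $m_y(x)$ increases from $1$ to $m_y$. Define
$$\Phi(\ell,\theta)=-wx-\int B_\theta(m_y(x))\,\mu(dy)-\int\Big[xB_\theta(1-z)+uB_\theta\Big(1+\frac{zx}u\Big)\Big]\nu(dz). \tag{3}$$
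For $\theta\neq0$ this equals $-\mathcal A[(1-\cdot)^\theta](x)/(\theta u^\theta)$.

**Theorem 1 (integral test).** *Assume that $\alpha=\beta$ and*
$$\int(1-z)^{-\varepsilon_0}\Lambda(dz)<\infty\quad\text{for some }\varepsilon_0>0. \tag{C}$$
*For all large $\ell$, the function $\Phi(\ell,\cdot)$ has a unique zero $\theta(\ell)$ in a fixed neighbourhood of $0$, and $\theta(\ell)\to0$. Let $\Theta$ be a primitive of $\theta$. Exactly one of the following cases occurs.*

1. *$\int^\infty e^{-\Theta}<\infty$. Then fixation is possible, $Z$ is positive recurrent, and*
$$p(x)\asymp\int_\ell^\infty e^{-\Theta(r)}\,dr\qquad(x\uparrow1).$$
2. *$\int^\infty e^{-\Theta}=\int^\infty e^{\Theta}=\infty$. Then extinction is certain and $Z$ is null recurrent.*
3. *$\int^\infty e^{\Theta}<\infty$. Then extinction is certain and $Z$ is transient.*

Here $\asymp$ means that the ratio stays between two positive constants. The theorem assumes nothing about the environment beyond (1), and no regularity of $\Lambda$ near $0$. Section 6 shows that all three cases occur.

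For general $\Lambda$ we use the drift
$$D(\ell):=\Phi(\ell,0)=\beta-\alpha+a(\ell)-b(\ell),$$
where
$$a(\ell)=wu+\int\log\frac{m_y}{m_y(x)}\,\mu(dy),\qquad b(\ell)=\beta u+\int u\log\Big(1+\frac{zx}{u}\Big)\nu(dz).$$
Both $a$ and $b$ are nonnegative and tend to $0$ by dominated convergence. Set
$$\bar\nu(s)=\nu\{z:-\log(1-z)>s\},\qquad v_0=\int\log^2m_y\,\mu(dy),\qquad v=v_0+\int\log^2(1-z)\,\nu(dz),$$
$$\rho(\ell)=\frac{v_0}{2\ell}+\int_0^\infty\frac{s}{\ell+s}\,\bar\nu(s)\,ds .$$
Since $\log^2(1+r)\le r$ for $r\ge0$, we have $v_0<\infty$. Moreover $\rho(\ell)\to0$ and $\ell\rho(\ell)\uparrow v/2\in(0,\infty]$.

**Theorem 2 (ratio test).** *Assume only that $0<\beta<\infty$. Extinction is certain if $\limsup_{\ell\to\infty}D/\rho<1$. Fixation is possible if $\liminf_{\ell\to\infty}D/\rho>1$.*

If $\alpha\ne\beta$, then $D/\rho\to\pm\infty$. So Theorem 2 contains [GSW, Theorem 4.2].

**Corollary 3.** *Let $\Lambda$ be any measure with $0<\beta<\infty$.*

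*(a) If $\alpha=\beta$, extinction is certain whenever $\int\mathbb E[K_y\log K_y]\,\mu(dy)<\infty$. It is also certain if all $K_y$ are geometric.*

*(b) There is an environment satisfying (1), with $w=0$ and $\alpha=\beta$, for which fixation is possible.*

Thus extinction at the threshold, as in Griffiths' theorem, extends to random environments under a $K\log K$ condition but fails in general.

The method also settles the critical parameters of [CHV]. In that model $\sigma=0$, $\nu(\{1\})=0$ and $0<\int z\,\nu(dz)<\infty$, and the neutral jumps are as above. Selection consists of a drift $x(1-x)\varsigma(x)$ with $\varsigma\in C^1[0,1]$, and of jumps $x\mapsto x+rx(1-x)$ at rate $\tilde\mu(dr)$. Here $r\in(-1,1)$ and $\int|r|\,\tilde\mu(dr)<\infty$. The relevant constants, which lie in $[-\infty,\infty)$, are
$$C_0=\varsigma(0)+\int\log(1+r)\,\tilde\mu(dr)-\beta,\qquad C_1=-\varsigma(1)+\int\log(1-r)\,\tilde\mu(dr)-\beta .$$

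**Theorem 4.** *In the model of [CHV], let $x\in(0,1)$ and $i\in\{0,1\}$. Then $\mathbb P_x(X_t\to i)>0$ if and only if $C_i<0$. If $\min(C_0,C_1)<0$, then $X$ converges almost surely to a point of $\{0,1\}$.*

Compared with [CHV, Theorem 2.1], this allows $C_i=0$ and removes the logarithmic moment assumptions.

**What is not settled.** Suppose that $\alpha=\beta$ and (C) fails. We then do not decide fixation in the borderline case $\liminf D/\rho\le1\le\limsup D/\rho$, and we do not separate null recurrence from transience.

**Method and credit.** The process $-\log(1-X)$ resembles a Lévy process at high levels, a viewpoint used in [CHV] for the Siegmund dual. At criticality its drift tends to zero, which places it in Lamperti's problem [L, DKW1]. We use the standard Lyapunov method for that problem. When $\bar\nu$ has a power tail with index in $(1,2)$, the threshold $\rho$ agrees with the one found for Markov chains in [GMPW]. Integrating a local Cramér root is an idea from the theory of asymptotically homogeneous chains [DKW2].

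The key point here is that the root $\theta(\ell)$ automatically has bounded variation. This gives sub- and supersolutions of the same order, whatever the sign or rate of decay of $D$.

## 3. Preliminaries

The letters $c$ and $C$ denote positive constants that may change from line to line. The first lemma is essentially [GSW, Remark 4.1].

**Lemma 5.** *The limit $X_\infty$ exists and lies in $\{0,1\}$ almost surely, and $p(x)\ge1-x$. If $Z$ is positive recurrent with stationary law $\pi$, then $1-p(x)=\sum_k\pi_kx^k$. Otherwise $p=1$ on $[0,1)$.*

*Proof.* The process $X$ is a bounded supermartingale, so it converges. For $f(x)=(1-x)^2$ we have $\mathcal Af(x)\ge(\sigma+\Lambda((0,1]))\,x(1-x)$. Hence $\mathbb E_x\int_0^\infty X_t(1-X_t)\,dt<\infty$, and $X_\infty\in\{0,1\}$. Therefore $1-p(x)=\lim_t\mathbb E_xX_t\le x$. By (2) this limit equals $\lim_t\mathbb E^1[x^{Z_t}]$. The convergence theorem for Markov chains gives the rest. ∎

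From now until the end of Section 6 we assume $0<\beta<\infty$, except in Remark 9. Then $\sigma=0$, $\nu(\{1\})=0$ and $\int z\,\nu(dz)<\infty$. So $X$ has finite variation and evolves by its drift and the sum of its jumps. Fix $\delta\in(0,1)$ with $\nu([\delta,1))>0$.

**Lemma 6.** *For $0<\xi<\xi'<1$ there is $t>0$ with $\inf_{x\ge\xi}\mathbb P_x(X_t\ge\xi')>0$.*

*Proof.* Call a neutral atom *good* if $z\ge\delta$ and $\omega\le\xi/2$. Since $|x-\varphi_y(x)|\le m_y-1$, the variation of $X$ on $[0,t]$ due to the drift and all other atoms is bounded by a subordinator $S_t$. This subordinator is independent of the good atoms.

Choose $n$ with $(1-\delta)^n\le(1-\xi')/2$. For small $t$, with positive probability there are $n$ good atoms in $[0,t]$ and $S_t<\min(\xi,1-\xi')/2$. On this event, which does not depend on $x$, the process stays above $\xi/2$. Each good atom then multiplies $1-X$ by at most $1-\delta$. Hence $1-X_t\le(1-\delta)^n+S_t\le1-\xi'$. ∎

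**Lemma 7.** *Let $U(x)=\int_0^\infty\mathbb E_xX_t\,dt$. If $Z$ is recurrent, then $U=\infty$ on $(0,1)$. If $Z$ is transient, then $U<\infty$ on $(0,1)$.*

*Proof.* By (2), $U(x)=\sum_k\Gamma_kx^k$, where $\Gamma_k=\int_0^\infty\mathbb P^1(Z_t=k)\,dt$. In particular $U$ is increasing. If $Z$ is recurrent, then $\Gamma_1=\infty$.

If $Z$ is transient, then $\Gamma_1<\infty$. The expected number of jumps into state 1 is also finite, and it equals
$$\sum_{k\ge2}\Gamma_k\int z^k\,\nu(dz)\ \ge\ \nu([\delta,1))\sum_{k\ge2}\Gamma_k\delta^k .$$
So $U(\delta)<\infty$. For $x\in(\delta,1)$, the Markov property gives $U(\delta)\ge\mathbb P_\delta(X_t\ge x)\,U(x)$. Now apply Lemma 6. ∎

### The logarithmic scale

Let $L=-\log(1-X)$, with $X_0<1$. At level $\ell$ the process $L$ has drift $-wx$ and three kinds of jumps:

| size | rate |
|---|---|
| $-\log(1-z)$ | $x\,\nu(dz)$ |
| $-\log m_y(x)$ | $\mu(dy)$ |
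| $-\log(1+zx/u)$ | $u\,\nu(dz)$ |

Only the first kind is upward. So $L-L_0$ is dominated by a subordinator, and $L$ is bounded on bounded time intervals.

Writing increments of $f$ as integrals of $f'$, the generator of $L$ becomes $f\mapsto\mathcal Mf'$, where
$$\mathcal Mg(\ell)=\int g(\ell+s)\,M_\ell(ds),\qquad M_\ell(ds)=x\,\bar\nu(s)\mathbf 1_{s>0}\,ds-N_\ell(ds),$$
$$N_\ell(ds)=wx\,\delta_0(ds)+\Big(\mu\{y:\log m_y(x)>|s|\}+u\,\nu\{z:\log(1+zx/u)>|s|\}\Big)\mathbf 1_{s<0}\,ds .$$
The positive measure $N_\ell$ is supported on $[-\ell,0]$. By Fubini's theorem,
$$\Phi(\ell,\theta)=\int e^{-\theta s}M_\ell(ds),\qquad D(\ell)=M_\ell(\mathbb R). \tag{4}$$
Since $m_y(x)-1\le x(m_y-1)$,
$$\int e^{|s|}N_\ell(ds)=wx+\int(m_y(x)-1)\,\mu(dy)+x\int z\,\nu(dz)\le Cx. \tag{5}$$
By dominated convergence and $\log^2(1+r)\le r$, as $\ell\to\infty$,
$$\int|s|\,N_\ell(ds)=\frac12\int\log^2m_y(x)\,\mu(dy)+\frac12\int u\log^2\Big(1+\frac{zx}u\Big)\nu(dz)\longrightarrow\frac{v_0}2 . \tag{6}$$

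The measure $M_\ell$ is positive to the right of $0$ and negative to the left. Hence, for $g\ge0$ and monotone $k$,
$$\mathcal M(gk)(\ell)=k(\ell)\,\mathcal Mg(\ell)\pm\int g(\ell+s)\,|k(\ell+s)-k(\ell)|\,|M_\ell|(ds), \tag{7}$$
whenever the integrals converge. The sign is $+$ if $k$ is nondecreasing and $-$ if $k$ is nonincreasing.

Call a continuous function $g$ on $[0,\infty)$ *admissible* if, on each bounded interval of $\ell$,
$$\int|g(\ell+s)|\,|M_\ell|(ds)\le Cx .$$
Bounded continuous functions are admissible, by (5) and $\int_0^\infty\bar\nu=\beta$. If $f'=g$ is admissible, then
$$f(L_t)-\int_0^t\mathcal Mg(L_s)\,ds$$
is a local martingale. This follows from the change-of-variables formula for finite-variation paths and the compensation formula, stopping when $L$ first exceeds $n$. Below we use without comment that nonnegative local supermartingales are supermartingales.

**Lemma 8.** *Let $g>0$ be admissible and let $\ell_0>0$.*

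*(a) If $\mathcal Mg\le0$ on $[\ell_0,\infty)$ and $\int_0^\infty g=\infty$, then extinction is certain.*

*(b) If $\mathcal Mg\le0$ on $[\ell_0,\infty)$ and $\int_0^\infty g<\infty$, then $p(x)\ge c\int_\ell^\infty g$ for $\ell>\ell_0$.*

*(c) If $\mathcal Mg\ge0$ on $[\ell_0,\infty)$ and $\int_0^\infty g<\infty$, then $p(x)\le C\int_\ell^\infty g$ for $\ell>\ell_0$, and fixation is possible.*

*(d) If $\alpha>0$ and $\mathcal Mg\le-c<0$ on $[\ell_0,\infty)$, then $Z$ is transient.*

*Proof.* Start from $\ell>\ell_0$, and let $\tau=\inf\{t:L_t\le\ell_0\}$. By Lemma 5, $L_t\to\infty$ on $\{\tau=\infty\}$. Lemma 5 and the strong Markov property also give
$$e^{-\ell_0}\,\mathbb P_x(\tau<\infty)\le p(x)\le\mathbb P_x(\tau<\infty). \tag{8}$$

(a), (b). With $f(\ell)=\int_0^\ell g$, the process $f(L_{t\wedge\tau})$ is a supermartingale. Fatou's lemma gives $f(\infty)\,\mathbb P_x(\tau=\infty)\le f(\ell)$. If $f(\infty)<\infty$, this and (8) prove (b). If $f(\infty)=\infty$, then $\tau<\infty$ almost surely, so $p\ge e^{-\ell_0}$ on $[0,1)$. Positive recurrence of $Z$ would force $p(x)\to0$ as $x\uparrow1$. This proves (a).

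(c). With $F(\ell)=\int_\ell^\infty g$, the process $F(L_{t\wedge\tau})$ is a supermartingale. Hence $\mathbb P_x(\tau<\infty)\le F(\ell)/F(\ell_0)<1$, and (8) applies.

(d). As in [G], we add a multiple of $x$ to the test function. We have $x-\varphi_y(x)\ge xu\,\mathbb P(K_y\ge2)$. So
$$\mathcal M(e^{-\cdot})(\ell)=(\mathcal A\,\mathrm{id})(x)\le-c_0xu,\qquad c_0=w+\int\mathbb P(K_y\ge2)\,\mu(dy)>0 .$$
On $[0,\ell_0]$, admissibility gives $\mathcal Mg\le Cx$. So for large $A$, the function $\tilde g(\ell)=g(\ell)+Ae^{-\ell}$ satisfies $\mathcal M\tilde g\le-cx$ everywhere. With $\tilde f(\ell)=\int_0^\ell\tilde g$, the process $\tilde f(L_t)+c\int_0^tX_s\,ds$ is a supermartingale. Thus $U(x)\le\tilde f(\ell)/c$, and Lemma 7 applies. ∎

## 4. Proof of Theorem 1

By (C), we can choose $\varepsilon\in(0,1/4]$ with $\int[(1-z)^{-4\varepsilon}-1]\,\nu(dz)<\infty$. Together with (5), this gives
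$$\int e^{4\varepsilon|s|}\,|M_\ell|(ds)\le Cx\qquad(\ell\ge0). \tag{9}$$
In particular, continuous functions of order $O(e^{\varepsilon\ell})$ are admissible.

### Step 1: the root

For $\ell\ge1$ and $|\theta|\le\varepsilon$, formula (4) gives
$$-\partial_\theta\Phi(\ell,\theta)=\int|s|\,e^{-\theta s}\,|M_\ell|(ds)\ \ge\ \kappa:=\frac1{2e}\int_0^1s\,\bar\nu(s)\,ds>0. \tag{10}$$
Since $\alpha=\beta$, we have $\Phi(\ell,0)=D(\ell)\to0$. So there is $\ell_*\ge1$ such that, for $\ell\ge\ell_*$, the function $\Phi(\ell,\cdot)$ has a unique zero $\theta(\ell)\in[-\varepsilon,\varepsilon]$. It satisfies $|\theta(\ell)|\le|D(\ell)|/\kappa$.

By (6) and (9), $-\partial_\theta\Phi\to v/2$ as $(\ell,\theta)\to(\infty,0)$. The mean value theorem therefore gives
$$\theta(\ell)=\Big(\frac2v+o(1)\Big)D(\ell). \tag{11}$$
Extend $\theta$ to $[0,\ell_*]$ by the value $\theta(\ell_*)$.

### Step 2: the root has bounded variation

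We claim that there is an integrable function $q\ge0$ on $(0,\infty)$ such that
$$|\Phi(\ell',\theta)-\Phi(\ell,\theta)|\le\int_\ell^{\ell'}q\qquad(0\le\ell<\ell',\ |\theta|\le\varepsilon). \tag{12}$$
We differentiate each integrand in (3) with respect to $\ell$, using $\partial_\ell x=u=-\partial_\ell u$.

*The terms linear in $x$.* The expression $-x\big[w+\int B_\theta(1-z)\,\nu(dz)\big]$ has derivative bounded in absolute value by $Cu$, uniformly in $|\theta|\le\varepsilon$.

*The environmental term.* Since $m_y(x)\ge1$,
$$0\le\partial_\ell B_\theta(m_y(x))=m_y(x)^{\theta-1}\,\partial_\ell m_y(x)\le\partial_\ell m_y(x).$$
The right side integrates over $\ell\in(0,\infty)$ to $m_y-1$, which is $\mu$-integrable by (1).

*The last term.* Put $r=zx/u=z(e^\ell-1)$, so that $\partial_\ell r=r+z$. Differentiation in $r$ verifies the identity
$$B_\theta(1+r)-r(1+r)^{\theta-1}=(1-\theta)\int_0^rt(1+t)^{\theta-2}\,dt .$$
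Hence
$$\partial_\ell\big[uB_\theta(1+r)\big]=uz(1+r)^{\theta-1}-(1-\theta)\,u\int_0^rt(1+t)^{\theta-2}\,dt .$$
Its absolute value is at most
$$uz+2u\int_0^{z/u}t(1+t)^{-3/2}\,dt .$$
Since $u\,d\ell=-du$, the integral of this bound over $\ell\in(0,\infty)$ is
$$z+2\int_0^\infty t(1+t)^{-3/2}\min(1,z/t)\,dt\le5z,$$
which is $\nu$-integrable.

None of the three bounds depends on $\theta$, so Tonelli's theorem proves (12). Combining (10) and (12) gives
$$|\theta(\ell')-\theta(\ell)|\le\kappa^{-1}\int_\ell^{\ell'}q\qquad(0\le\ell<\ell'). \tag{13}$$

### Step 3: an approximate solution

Put
$$\Theta(\ell)=\int_0^\ell\theta,\qquad g_0=e^{-\Theta},\qquad \eta(\ell)=\int_0^\infty e^{-\varepsilon|r-\ell|}q(r)\,dr .$$
The function $\eta$ is continuous, integrable and tends to $0$. It satisfies $\eta(\ell+s)\ge\eta(\ell)/e$ for $0\le s\le1$.

Since $|\theta|\le\varepsilon$,
$$e^{-\varepsilon|s|}\le \frac{g_0(\ell+s)}{g_0(\ell)}\le e^{\varepsilon|s|}\qquad(s\ge-\ell). \tag{14}$$
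By (13), $|\theta(\ell+r)-\theta(\ell)|\le\kappa^{-1}e^{\varepsilon|r|}\eta(\ell)$. Integrating in $r$ and applying the mean value theorem to the exponential, we obtain
$$\Big|\frac{g_0(\ell+s)}{g_0(\ell)}-e^{-\theta(\ell)s}\Big|\le\kappa^{-1}|s|\,e^{2\varepsilon|s|}\,\eta(\ell).$$
For $\ell\ge\ell_*$ we have $\int e^{-\theta(\ell)s}M_\ell(ds)=0$. So by (9) there is a constant $C_*>0$ with
$$|\mathcal Mg_0|\le C_*\,\eta\,g_0\quad\text{on }[\ell_*,\infty). \tag{15}$$

### Step 4: sub- and supersolutions

Let $A=2eC_*/\kappa$, and put
$$k_\pm(\ell)=\exp\Big(\pm A\int_0^\ell\eta\Big),\qquad g_\pm=g_0k_\pm .$$
The functions $k_\pm$ are monotone and lie between two positive constants. Hence $g_\pm\asymp e^{-\Theta}$, and $g_\pm$ are admissible.

Choose $\ell_0\ge\ell_*$ so that $A\eta\le1$ on $[\ell_0,\infty)$. We have $|e^{\pm t}-1|\ge t/2$ for $t\in[0,1]$. Hence, for $\ell\ge\ell_0$ and $s\in[0,1]$,
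$$|k_\pm(\ell+s)-k_\pm(\ell)|\ge k_\pm(\ell)\,\frac{As\,\eta(\ell)}{2e}.$$
Apply (7) with $g=g_0$ and $k=k_\pm$. Keeping only $s\in[0,1]$, and using (14) and $x\ge1/2$, the integral in (7) is at least
$$\frac{A\kappa}{2e}\,\eta\,g_\pm=C_*\,\eta\,g_\pm .$$
By (15) it dominates the first term of (7). Therefore
$$\mathcal Mg_+\ge0\ge\mathcal Mg_-\quad\text{on }[\ell_0,\infty). \tag{16}$$

### Step 5: fixation

If $\int_0^\infty e^{-\Theta}=\infty$, Lemma 8(a) applied to $g_-$ shows that extinction is certain.

If $\int_0^\infty e^{-\Theta}<\infty$, apply Lemma 8(c) to $g_+$ and Lemma 8(b) to $g_-$. Then fixation is possible and $p(x)\asymp\int_\ell^\infty e^{-\Theta}$.

### Step 6: transience

Suppose that $\int_0^\infty e^\Theta<\infty$, and let $k(\ell)=\int_\ell^\infty e^\Theta$. By (7), (14) and (16), for $\ell\ge\ell_0$,
$$\mathcal M(g_-k)(\ell)\le-\int_0^1g_-(\ell+s)\Big(\int_\ell^{\ell+s}e^{\Theta}\Big)\,x\,\bar\nu(s)\,ds\le-\kappa\inf k_-<0 .$$
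By Lemma 8(d), $Z$ is transient.

Now suppose that $\int_0^\infty e^\Theta=\infty$, and assume for a contradiction that $Z$ is transient. Start from a level $\ell>\ell_0$, and let $\tau=\inf\{t:L_t\le\ell_0\}$. By Lemma 7,
$$\mathbb E_x\tau\le \frac{U(x)}{1-e^{-\ell_0}}<\infty .$$
For $n\in\mathbb N$ put
$$k_n(r)=\int_{r\wedge n}^ne^\Theta,\qquad f_n(r)=\int_0^rg_+k_n .$$
Each $f_n$ is bounded and nondecreasing. By (7), (14), (16) and (9), for $r\ge\ell_0$,
$$\mathcal M(g_+k_n)(r)\ge-(\sup k_+)\int|s|\,e^{\varepsilon|s|}\,|M_r|(ds)\ge-C,$$
with $C$ independent of $n$. So $f_n(L_{t\wedge\tau})+C(t\wedge\tau)$ is a submartingale. Letting $t\to\infty$ gives
$$C\,\mathbb E_x\tau\ \ge\ f_n(\ell)-f_n(\ell_0)\ \ge\ k_n(\ell)\int_{\ell_0}^\ell g_+ .$$
The right side tends to infinity with $n$, which is a contradiction.

Thus $Z$ is positive recurrent exactly when $\int^\infty e^{-\Theta}<\infty$, and transient exactly when $\int^\infty e^{\Theta}<\infty$. The two integrals cannot both converge, since $e^\Theta+e^{-\Theta}\ge2$. ∎

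## 5. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** For $\lambda\in[1,2]$, let $g(\ell)=(1+\ell)^{-\lambda}$. This function is bounded, hence admissible. With $n=1+\ell$ we have $\mathcal Mg/g=D-R_\lambda$, where
$$R_\lambda(\ell)=x\int_0^\infty\big[1-(1+s/n)^{-\lambda}\big]\bar\nu(s)\,ds+\int\big[(1-|s|/n)^{-\lambda}-1\big]N_\ell(ds).$$
The first bracket is at most $\lambda s/(n+s)$, with equality for $\lambda=1$.

For $|s|\le n/2$, the second bracket equals $\lambda|s|/n+O(s^2/n^2)$. For $n/2<|s|\le\ell$ it is at most $n^2$, and by (5) this range has $N_\ell$-mass $O(e^{-n/2})$. So by (5) and (6), the second integral is $\lambda v_0/(2\ell)+o(1/\ell)$.

Since $\ell\rho(\ell)$ is bounded away from $0$ for large $\ell$, we obtain
$$R_1=(1+o(1))\rho,\qquad R_\lambda\le(\lambda+o(1))\rho .$$
If $\limsup D/\rho<1$, take $\lambda=1$ and apply Lemma 8(a). If $\liminf D/\rho>1$, take $\lambda\in(1,2]$ below this lower limit and apply Lemma 8(c). ∎

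**Proof of Corollary 3(a).** Since $D\le a$, it suffices by Theorem 2 to show that $\ell a(\ell)\to0$. The function $a$ is nonincreasing, so it suffices to show that $a$ is integrable.

Since $m_y(x)\ge1$,
$$\log\frac{m_y}{m_y(x)}\le m_y-m_y(x)=\mathbb E\sum_{j<K_y}(1-x^j).$$
Now $\int_0^\infty(1-x^j)\,d\ell$ is the harmonic number $H_j$, and $\sum_{j<K}H_j=K(H_K-1)\le K\log K$. Hence
$$\int_0^\infty a(\ell)\,d\ell\le w+\int\mathbb E[K_y\log K_y]\,\mu(dy).$$
For geometric $K_y$ we have $m_y/m_y(x)=1+(m_y-1)u$, so $a\le Cu$ by (1). ∎

**Proof of Corollary 3(b).** Let $w=0$, and let $\mu$ be a single atom of mass $\beta/\log2$ whose variable $K$ has mean 2. Then $\alpha=\beta$, and $b$ and $\rho$ do not otherwise depend on the law of $K$. From $\log(2/m)\ge1-m/2$ we get
$$a(\ell)\ge\frac{\beta}{2\log 2}\sum_{j\ge0}\mathbb P(K>j)(1-x^j)\ge c_1\,\mathbb E\big(K-\lceil e^\ell\rceil\big)^+,$$
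where $c_1=(1-e^{-1})\beta/(2\log2)$.

Choose integers $2\le n_1<n_2<\cdots$ such that $b(\ell)+2\rho(\ell)\le c_12^{-i-4}$ whenever $\lceil e^\ell\rceil\ge n_i$. Set
$$\mathbb P(K=2n_i)=\frac{2^{-i-3}}{n_i},\qquad \mathbb P(K=1)=\sum_{i\ge1}(2n_i-2)\,\mathbb P(K=2n_i)\le\frac14,$$
and put the remaining mass at 2. Then $\mathbb EK=2$.

If $n_i\le\lceil e^\ell\rceil<n_{i+1}$, the atom at $2n_{i+1}$ gives $a(\ell)\ge c_12^{-i-4}$. So $D=a-b\ge2\rho$ for all large $\ell$, and Theorem 2 applies. ∎

**Remark 9 (the noncritical cases).** For completeness we classify $Z$ in all other cases.

If $\alpha>\beta$, Lemma 8(d) with $g\equiv1$ shows that $Z$ is transient.

If $\alpha<\beta\le\infty$, we argue as in [F]. By Jensen's inequality, the generator of $Z$ applied to $\log n$ is at most
$$\alpha+\int\log\Big(1-z+\frac{1-(1-z)^n}n\Big)\nu(dz)-\frac{\sigma(n-1)}2 .$$
The integrand is nonpositive. By Fatou's lemma, the upper limit as $n\to\infty$ is at most $\alpha-\beta<0$. Foster's criterion then shows that $Z$ is positive recurrent.

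## 6. Critical examples

All three examples satisfy (C) and $\alpha=\beta$.

**Example A: a second threshold.** Let $\nu=\delta_{1/2}$ and $w=0$. Let $\mu$ be a unit atom whose variable $K$ satisfies
$$\mathbb EK=2,\qquad\mathbb P(K>j)=\frac{\gamma}{j\log^2j}\quad\text{for all large }j .$$
Such a law exists for every $\gamma>0$, because this tail is summable. Here $\alpha=\beta=\log2$ and $v=2\log^22$.

Splitting the sum $\sum_j\mathbb P(K>j)(1-x^j)$ at $j=e^\ell$ gives
$$2-m(x)=\frac\gamma\ell+O(\ell^{-2}),\qquad\text{so}\qquad a(\ell)=\frac{\gamma}{2\ell}+O(\ell^{-2}).$$
By (11), $\theta(\ell)=O(1/\ell)$. Expanding (3) at $\theta=\theta(\ell)$ gives
$$0=a(\ell)-\frac{\theta}2\big(\log^2m(x)+\log^22\big)+O\big(\theta^2+u^{1/2}\big).$$
Hence $\theta(\ell)=\gamma/(v\ell)+O(\ell^{-2})$ and $e^{-\Theta(\ell)}\asymp\ell^{-\gamma/v}$.

By Theorem 1, fixation is possible if and only if $\gamma>2\log^22$. In that case
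$$p(x)\asymp\Big(\log\frac1{1-x}\Big)^{1-\gamma/(2\log^22)}\qquad(x\uparrow1).$$

**Example B: the standard models are null recurrent.** Let $\Lambda$ be a multiple of a Beta or Dirac measure with $\beta<\infty$, and let the environment be as in Corollary 3(a). Then $a$ is integrable.

For some $\zeta\in(0,1)$ we have $\int z^{1-\zeta}\nu(dz)<\infty$. Since $\log(1+r)\le Cr^{1-\zeta}$, it follows that $b=O(u^\zeta)$. By (11), $\Theta$ is bounded, so $Z$ is null recurrent.

In this example $X_\infty=0$ almost surely, but Lemma 7 gives $\int_0^\infty\mathbb E_xX_t\,dt=\infty$ for $x\in(0,1)$. Lemma 4.5 of [GSW] asserts that almost sure extinction is equivalent to finiteness of this integral, so that lemma fails at criticality. We have not used it, and Theorem 2 gives an independent proof of [GSW, Theorem 4.2].

**Example C: transience at the threshold.** Let $\mu=0$ and $w=\beta$, and take
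$$\Lambda(dz)=\mathbf 1_{(0,z_0)}(z)\,\frac{dz}{\log^2z},\qquad 0<z_0<1 .$$
In the integral defining $b$, the range $z\le u$ contributes
$$\int_0^u\big(zx+O(z^2/u)\big)\,\nu(dz)=\frac1\ell+O(\ell^{-2}).$$
The range $u<z\le\sqrt u$ contributes $O(\ell^{-2})$, and the range $z>\sqrt u$ contributes $O(\ell\sqrt u)$. So $\ell D(\ell)\to-1$, and (11) gives $e^{\Theta(\ell)}=\ell^{-2/v+o(1)}$.

Hence $Z$ is transient if $v<2$ and null recurrent if $v>2$. Both cases occur, because
$$v=\int_0^{z_0}\frac{\log^2(1-z)}{z^2\log^2z}\,dz$$
takes every value in $(0,\infty)$ as $z_0$ varies. So even the classical model of [F, G] has two different genealogical regimes at its threshold.

## 7. Proof of Theorem 4

Replacing $X$ by $1-X$ gives a model of the same type with $C_0$ and $C_1$ exchanged. So it suffices to study the boundary 1.

The marks $z$ and $r$ are less than 1 and locally absolutely summable. Hence $L=-\log(1-X)$ is bounded on bounded time intervals. It has the same neutral jumps as before, drift $x\varsigma(x)$, and jumps $-\log(1-rx)$ at rate $\tilde\mu(dr)$. The proof of Lemma 6 applies, with $|r|$ in place of $m_y-1$.

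**Case $C_1\ge0$.** Here $\beta<\infty$ and $\int|\log(1-r)|\,\tilde\mu(dr)<\infty$. As in Section 3, the generator of $L$ is $f\mapsto\mathcal Mf'$ for a kernel $M_\ell$ of uniformly bounded total variation. This kernel is at least $x\bar\nu(s)\,ds$ on $(0,\infty)$ and is nonpositive on $(-\infty,0)$.

We have $-\log(1-rx)\le-\log(1-r)+|r|u$. Therefore
$$M_\ell(\mathbb R)=x\varsigma(x)-\int\log(1-rx)\,\tilde\mu(dr)+\beta-b(\ell)\le-C_1+Cu\le Cu .$$
For $g(\ell)=1/(1+\ell)$ and all $\ell$ above some $\ell_0>0$, it follows that
$$\frac{\mathcal Mg(\ell)}{g(\ell)}=M_\ell(\mathbb R)-\int\frac{|s|}{1+\ell+s}\,|M_\ell|(ds)\le Ce^{-\ell}-\frac c\ell\le0 .$$
With $\tau=\inf\{t:L_t\le\ell_0\}$, the process $\log(1+L_{t\wedge\tau})$ is thus a nonnegative supermartingale. So $\mathbb P_x(\tau=\infty,\ L_t\to\infty)=0$ for every $x<1$. The Markov property at integer times gives $\mathbb P_x(X_t\to1)=0$.

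**Case $C_1<0$.** Let $V(x)=(1-x)^\theta$ with $\theta\in(0,1)$, and write $\tilde{\mathcal A}$ for the generator of $X$. We have $|B_\theta(1-t)|\le|t|/\theta$ for all $t<1$. By dominated convergence,
$$\lim_{x\uparrow1}\frac{\tilde{\mathcal A}V(x)}{\theta V(x)}=-\varsigma(1)+\int B_\theta(1-r)\,\tilde\mu(dr)+\int B_\theta(1-z)\,\nu(dz).$$
As $\theta\downarrow0$, the right side decreases to $C_1$. So we can fix $\theta$, $c>0$ and $x_0<1$ with $\tilde{\mathcal A}V\le-cV$ on $(x_0,1)$.

Let $\tau=\inf\{t:X_t\le x_0\}$. Then $e^{c(t\wedge\tau)}V(X_{t\wedge\tau})$ is a nonnegative supermartingale. Hence $\mathbb P_x(\tau<\infty)\le V(x)/V(x_0)$, and $X_t\to1$ on $\{\tau=\infty\}$. So $h(x):=\mathbb P_x(X_t\to1)$ is at least $1/2$ for $x$ near 1. By Lemma 6,
$$\inf_{[\xi,1)}h>0\qquad\text{for every }\xi\in(0,1).$$

Finally, Lévy's zero–one law gives $h(X_t)\to\mathbf 1_{\{X\to1\}}$ almost surely along rational $t$. By the last display and right-continuity, $X_t\to0$ almost surely on the complement of $\{X\to1\}$. ∎
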